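\documentclass[twocolumn,amssymb,amsmath,aps,prd]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\n}{\hat n}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Self-calibration of Separated Gravitational Wave Detectors
without Waveforms or Sky Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radio astronomers use closure quantities to remove unknown instrumental
gains and keep the source. Calibrating a gravitational wave network calls
for the reverse: combinations of data that remove an unknown source and
keep the gains. The null stream is such a combination, and Schutz and
Sathyaprakash proposed filtering it to measure calibration errors. Their
method takes the waveform and sky position of each event as known. The
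waveform has since been dispensed with for triangular detectors. At
separated sites, however, the null stream depends on a sky position that
must be inferred from the same noisy, miscalibrated data. We show that
three separated detectors can calibrate one another with no waveform
model, no sky positions and no model of the source population. A time
delay acts polynomially on the temporal moments of a transient. This lets
us eliminate the direction and both polarizations exactly, leaving
polynomial identities that every signal obeys and whose noise bias can be
removed exactly. We prove that, for generic transients and under a weak
geometric condition met by the LIGO--Virgo network, these identities
determine the relative calibration uniquely, including gains, frequency
dependence and clock offsets. The resulting estimator converges as the
inverse square root of the number of events at any fixed signal-to-noise
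ratio, with no error floor. For loud events its covariance comes
arbitrarily close to the bound that applies to any regular estimator
assuming nothing about the sources. Only a response common to all three
detectors escapes measurement. The results are asymptotic in the number
of events, and the identities have high degree, so a practical
implementation remains to be developed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Calibration challenges}

Gravitational wave astronomy increasingly draws its conclusions from
large catalogs. Statistical errors shrink as a catalog grows, but a
calibration error is shared by all its events. Detectors are calibrated
by pushing their mirrors with light \cite{Karki} or with the gravity of a
rotor \cite{Estevez}, and LIGO has reached systematic errors of about 2\%
in this way \cite{Sun}. Third-generation detectors will need to do
better, and will need an independent check that they have.

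The signals can supply that check. Pitkin et al.\ \cite{Pitkin} and
Essick \& Holz \cite{EssickHolz} compared binary signals with their
predicted waveforms, and Fairhurst \cite{Fairhurst} considered the timing
information in a network. Payne et al.\ \cite{Payne} and Vitale et al.\
\cite{Vitale} inferred physical calibration models together with source
parameters. The first informative measurements have now been made, with
GW240925 and GW250207 \cite{LVK}. These measurements rely on the
waveforms of general relativity.

Schutz \& Sathyaprakash \cite{SS} based their \emph{self-calibration} on
the null stream \cite{GurselTinto,WenSchutz}, the combination of three
outputs from which a correctly calibrated signal cancels. They filtered
the residual of each event and summed the outputs, arguing that enough
events would give any accuracy. In their derivation the waveform,
polarization and direction of each event are known exactly. Wong et al.\
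\cite{Wong} removed the need for a waveform in closed geometries such as
the triangular Einstein Telescope (ET), whose null stream is the same for
all directions.

For separated detectors two difficulties remain. First, calibration
errors move the inferred sky position, and the position in turn changes
the inferred calibration \cite{ETbook}. With three sites, the two
measured time delays are used up in locating the source, so it is not
evident that clock offsets can be measured at all. Second, every event
brings new unknown parameters. In such problems, substituting fitted
values generally leaves a bias that more data do not reduce
\cite{NeymanScott}. As an illustration, a Gaussian timing error with
standard deviation $s$ multiplies an averaged spectrum by
$\exp(-2\pi^2f^2s^2)$. For $s=0.2$~ms this imitates a gain error of
0.8\% at 100~Hz, however many events are averaged.

We resolve both difficulties. We construct an estimator for three
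separated detectors that uses no templates, sky positions or population
prior. We prove that it converges to the true relative calibration at
any signal-to-noise ratio (SNR), and that it can be made as nearly
optimal as desired for loud events.

\subsection{Principles of the method}

Delaying a transient changes its moments $\int t^k h(t)\,dt$ by
polynomials in the delay. The weights in the null stream are polynomials
in the source direction. Written in terms of moments, the null stream is
therefore a system of polynomial equations, from which the direction can
be eliminated. We call the resulting equations \emph{null identities}.
They are nonlinear, sky-independent counterparts of the null stream,
and they play the opposite role to the closure quantities of radio
astronomy \cite{Jennison}.

A polynomial in the signal has an exactly unbiased estimator in Gaussian
noise, however weak the signal is. So each null identity gives a
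statistic whose mean vanishes at the true calibration, for every source.
We average these statistics over events and adjust the calibration to
bring the averages to zero.

The statistical tools are established ones. Noise bias is removed with
Hermite polynomials \cite{Stefanski}, as in the fitting of algebraic
sets to noisy points \cite{Usevich,Gonzalez}. Equations free of
per-event parameters are the basis of functional differencing
\cite{Bonhomme}, and we combine them by the generalized method of moments
\cite{Hansen}. Recovering shifts from moments is familiar in signal
processing \cite{Dragotti}. Our contribution is to find the identities of
a separated network, and to prove that they fix its relative calibration
and retain all the information in the null stream of loud events.

\section{Definition of the null identities}
\label{sec:def}

Each event occupies a data segment $0\le t\le T$. The whitened output of
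detector $a=1,2,3$ is
\begin{equation}
o_a(t)=s_a(t)+\sigma\xi_a(t),
\end{equation}
where the $\xi_a$ are independent unit white Gaussian noises and $\sigma$
is known. Let the wave have polarizations $h=(h_+,h_\times)$ and come
from direction $\n$. We use the transforms $H(z)=\int h(t)e^{zt}dt$ and
$S_a(z)=\int s_a(t)e^{zt}dt$. They are entire functions, and they become
Fourier transforms at $z=-2\pi if$. Then
\begin{equation}\label{model}
S_a=G_a\,e^{z\tau_a}X_a,\qquad X_a:=F_a\cdot H.
\end{equation}
Here $F_a=(F_a^+,F_a^\times)$ is the antenna pattern, $\tau_a$ is the
arrival delay, which is linear in $\n$, and $G_a(z)$ is the detector
response, including the whitening filter. We work in the long-wavelength
limit and neglect the Earth's rotation during an event.

Define $A_1=F_2\wedge F_3:=F_2^+F_3^\times-F_2^\times F_3^+$, and $A_2$,
$A_3$ cyclically. These weights do not depend on the polarization angle.
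They are cubic polynomials in $\n$: in terms of the detector tensors
$d_a$,
\begin{equation}
A_1=2\epsilon_{ijk}\,\n^k\,[d_2(1-\n\n^T)d_3]^{ij}.
\end{equation}
Since $\sum_aA_aF_a=0$, the calibrated signals $U_a:=S_a/G_a$ obey the
null-stream relation
\begin{equation}\label{null}
\sum_aA_a\,e^{-z\tau_a}U_a=0.
\end{equation}
It depends on the direction only through
\begin{equation}
\Delta_a:=\tau_a-\tau_3,\qquad \alpha_a:=A_a/A_3\qquad(a=1,2).
\end{equation}

We call the Taylor coefficients $u_{ak}$ of $U_a$ at $z=0$ the
\emph{calibrated moments}. If $G_a(0)\neq0$, then $u_{ak}$ is a linear
combination of the moments $\int t^js_a\,dt$ with $j\le k$. A
\emph{null identity} is a real polynomial $P$ in finitely many $u_{ak}$
that vanishes whenever $U_a=e^{z\tau_a}F_a\cdot H$, for every direction
and every transient waveform. The null identities depend only on the
geometry of the network.

We need one condition on that geometry.

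\smallskip\noindent
{\bf (N)} The three sites are not collinear, and there is a direction
$\n_*$ at which $F_3=0$ and $A_3\ne0$.
\smallskip

In words, the other two detectors respond independently in one of the
blind directions of the third. The blind directions of a two-arm
interferometer are simple zeros of $F_3$. This follows from the standard
patterns $\frac12(1+\cos^2\vartheta)\cos2\varphi$ and
$\cos\vartheta\sin2\varphi$. At $\n_*$ we have $A_1=A_2=0$,
$\delta A_1=F_2\wedge\delta F_3$ and $\delta A_2=\delta F_3\wedge F_1$.
Therefore
\begin{equation}\label{rank}
\delta\n\mapsto(\delta A_1,\delta A_2)\ \text{ is invertible at }\n_*.
\end{equation}
In particular $A_1A_2A_3\ne0$ for almost every direction.

\section{Calibration and the null identities}

\subsection{Calibration of interferometers}
\label{sec:assume}

Calibration is applied with digital filters of finite length
\cite{Viets}. We accordingly model the responses as finite sums
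\begin{equation}
G_a(z;\theta)=\sum_j\gamma_{aj}(\theta)\,e^{zt_{aj}(\theta)},
\end{equation}
with real coefficients and delays that are smooth in a parameter vector
$\theta$. This covers gains, frequency-dependent amplitude and phase
errors, and clock offsets. A factor common to the three responses can be
absorbed into $H$, so no method can measure it without knowledge of the
sources. We exclude it from the parametrization.

\smallskip\noindent
{\bf (C)} The parameter $\theta$ lies in a compact convex set
$\Theta\subset\R^p$, on which $G_a(0;\theta)\ne0$. The true value
$\theta_0$ is interior. The map $\theta\mapsto(G_1/G_3,G_2/G_3)$ and its
derivative are one-to-one.
\smallskip

The calibration errors allowed by $\Theta$ need not be small.

Some waveforms are degenerate. For example, a linearly polarized wave has
a constant polarization ratio $\eta:=H_\times/H_+$. Let $\FF$ be the
field of ratios of finite sums $\sum_ja_je^{b_jz}$ with real $a_j,b_j$.
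It contains the responses and is closed under differentiation. We call a
waveform \emph{generic} if $H_+\not\equiv0$ and $\eta,\eta',\eta''$
satisfy no nonzero polynomial relation with coefficients in $\FF$.

The name is justified as follows. If $\eta$ satisfies such a relation,
its derivatives generate a field of finite transcendence degree. So
$\eta$ obeys a polynomial differential equation with constant
coefficients. For a given order and degree, this forces the vanishing of
all maximal minors of a matrix of Taylor coefficients, which are
polynomials in the moments of $h$. These polynomials are not all zero,
because finitely many moments can be prescribed freely and $\Gamma(1+z)$
obeys no such equation \cite{Holder}. Hence a waveform is generic with
probability one if it has a random component, however small, whose first
$K$ moments have a density for every $K$.

For a generic waveform,
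\begin{equation}\label{indep}
h_+,\ h_\times,\ \dot h_+,\ \dot h_\times\ \text{ are linearly independent.}
\end{equation}
Otherwise $\eta$ would be constant or a M\"obius function of $z$, and so
would obey a first-order equation with constant coefficients.

\smallskip\noindent
{\bf (P)} The $N$ events are independent draws from an unknown
population, and are independent of the noise. The waveforms are smooth,
$h$ and $\dot h$ are uniformly bounded, and every delayed copy of $h$
that enters Eq.~(\ref{model}) lies inside the segment. Almost every
nonzero waveform is generic, and nonzero waveforms have positive
probability. Given the waveform, the orientation (direction and
polarization angle) has a density.
\smallskip

An isotropic population, thinned by any selection probability, has such
a density. The estimator uses no knowledge of the population.

\subsection{Calibration with null identities}

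\subsubsection{Error signals in the frequency domain}

We first set up the benchmark for accuracy. For a perturbation $v$ of the
three outputs, with transforms $V_a$, the change in the null stream is
\begin{equation}
\NN(v):=\sum_aA_ae^{-z\tau_a}V_a/G_a .
\end{equation}
A calibration change along $e\in\R^p$ has fractional errors
$c_a=e\cdot\nabla_\theta\ln G_a$ and changes the outputs by
$b_e=e\cdot\nabla_\theta s$. It leaves the error signal of
Ref.~\cite{SS},
\begin{equation}
\epsilon_e:=\NN(b_e)=\sum_aA_ac_aX_a .
\end{equation}
An error $\delta\n$ in the direction used to form the null stream leaves
\begin{equation}
\epsilon_{\delta\n}:=\sum_a(\delta A_a-zA_a\,\delta\tau_a)X_a .
\end{equation}
The null stream has noise spectrum $\sigma^2\mathcal S$, with
$\mathcal S(f)=\sum_aA_a^2/|G_a|^2$. We define the matrix $\I$ by
\begin{equation}\label{fisher}
e^T\I e:=\E\,\min_{\delta\n}\int_{-\infty}^{\infty}
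\frac{|\epsilon_e-\epsilon_{\delta\n}|^2}{\mathcal S}\,df,
\end{equation}
where $\E$ is the population average. Thus $\I/\sigma^2$ is the
null-stream Fisher matrix per event, with the sky position projected out.

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product
and norm on triples of square-integrable functions of time. The
Cauchy--Schwarz inequality at each frequency gives
\begin{equation}\label{cs}
\|v\|^2\ge\int|\NN(v)|^2\,df/\mathcal S ,
\end{equation}
with equality when $v$ is orthogonal to the kernel of $\NN$ on the whole
time axis.

\subsubsection{The estimator: an overview}

For a trial value $\theta$, form the first $K$ calibrated moments of each
noisy output $o_a$, and collect them in a vector $y(\theta)$. Given the
event, $y(\theta)$ is Gaussian. Its mean is the vector $u(\theta)$ of
calibrated moments of the signal, and its covariance $C(\theta)$ is
known. For a null identity $P$ define
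\begin{equation}\label{wick}
\Phi_P(\theta):=\Big[e^{-\frac12\sum_{ij}C_{ij}\partial_i\partial_j}P\Big]
\big(y(\theta)\big).
\end{equation}
The exponential series terminates. Averaging a polynomial over the noise
applies the inverse operator, so
\begin{equation}\label{unbiased}
\E_{\rm noise}\,\Phi_P(\theta)=P\big(u(\theta)\big).
\end{equation}
At $\theta_0$ this is zero for every event and every $\sigma$.

Take a basis of the null identities of degree at most $D$ in these
moments. Let $\Phi$ be the corresponding vector of statistics and
$\bar\Phi$ its average over events. First minimize $|\bar\Phi(\theta)|^2$
over $\Theta$, and compute the sample covariance $\hat\Omega$ of $\Phi$
at the minimum. The estimator $\hat\theta$ is then the minimizer of
$\bar\Phi^T\hat\Omega^{-1}\bar\Phi$ over $\Theta$. Our main result is the
following.

\begin{theorem}
Assume {\rm(N)}, {\rm(C)} and {\rm(P)}. Then $\I$ is positive definite,
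and the following statements hold.

{\rm(a)} For all $K$ and $D$ above thresholds that do not depend on
$\sigma$, and for every $\sigma>0$, $\sqrt N(\hat\theta-\theta_0)$
converges in distribution, as $N\to\infty$, to a Gaussian with zero mean
and finite covariance $\Sigma$.

{\rm(b)} For every $\beta>0$ there are $K$ and $D$ such that
$\Sigma\le(1+\beta)\sigma^2\I^{-1}$ for all sufficiently small $\sigma$.

{\rm(c)} Given $w\in\R^p$ and $0<\beta<1$, extend the segments far enough
on both sides. Then, at every $\sigma$, any estimator $\tilde\theta$ that
is regular under smooth changes of the calibration and the population has
an asymptotic variance for $\sqrt N\,w\cdot\tilde\theta$ of at least
$(1-\beta)\sigma^2w^T\I^{-1}w$.
\end{theorem}

``Regular'' has its usual meaning: the limiting distribution of the error
is unchanged by perturbations of order $N^{-1/2}$ in the model. We prove
the theorem by first constructing identities, then showing that they see
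every relative error, and finally summing over events.

\subsubsection{Construction of identities for transient events}

For a correctly calibrated signal, the three functions
$e^{-z\Delta_a}U_a$ (with $\Delta_3=0$) lie in a two-dimensional space.
Their Wronskian therefore vanishes:
\begin{equation}\label{wr}
\det\big[(\partial_z-\Delta_a)^kU_a\big]_{k=0,1,2}^{a=1,2,3}=0.
\end{equation}
For arbitrary $U_a$ and $\Delta_a$, this determinant equals
$\sum_{j=0}^5m_j(\Delta)W_j$, where
\begin{align}
m(\Delta)=\big(&1,\ \Delta_1,\ \Delta_2,\ 2\Delta_1\Delta_2-\Delta_1^2,
\nonumber\\
&\Delta_2^2-2\Delta_1\Delta_2,\ \Delta_1\Delta_2(\Delta_1-\Delta_2)\big).
\end{align}
The $W_j$ are trilinear in the $U_a$ and their derivatives. With
$r_a=U_a/U_3$ they are $W_j=U_3^3w_j$, where
\begin{align}
w_0&=r_1'r_2''-r_2'r_1'', & w_3&=r_1r_2',\nonumber\\
w_1&=2r_1'r_2'-r_1r_2'', & w_4&=r_1'r_2,\nonumber\\
w_2&=r_2r_1''-2r_1'r_2', & w_5&=r_1r_2.
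\end{align}
So $W_0,\dots,W_5$ are linearly dependent for every correctly calibrated
signal. Every $6\times6$ minor of the matrix of their Taylor coefficients
is an explicit null identity, of degree 18.

Now calibrate with a trial value $\theta$, so that
$U_a=R_ae^{z\tau_a}X_a$ with $R_a=G_a(z;\theta_0)/G_a(z;\theta)$.

\begin{lemma}\label{lem:wr}
For a generic waveform and $A_1A_2A_3\ne0$, the functions
$W_1,\dots,W_5$ are linearly independent over $\R$. If $W_0,\dots,W_5$
are dependent, then
\begin{equation}\label{soft}
R_a/R_3=k_ae^{z\delta_a}\qquad(a=1,2)
\end{equation}
for real constants $k_a>0$ and $\delta_a$.
\end{lemma}

\emph{Proof.} Put $x=-\alpha_1X_1/X_3$, so that $1-x=-\alpha_2X_2/X_3$.
Since $A_1A_2\neq0$, $x$ is an invertible M\"obius function of $\eta$.
Hence $x,x',x''$ are algebraically independent over $\FF$. We have
$r_1=\rho_1x$ and $r_2=\rho_2(1-x)$, where
$\rho_a=-(R_a/R_3)e^{z\Delta_a}/\alpha_a$ lies in $\FF$. Let
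$\ell_a=\rho_a'/\rho_a$.

Suppose $\sum_j\mu_jw_j=0$ with real $\mu_j$. After division by
$\rho_1\rho_2$ this is a polynomial in $x,x',x''$ over $\FF$, so all its
coefficients vanish. The coefficient of $x''$ is
\begin{equation}
(\mu_1-\mu_0\ell_1)\,x+(\mu_2-\mu_0\ell_2)(1-x),
\end{equation}
and thus $\mu_a=\mu_0\ell_a$ for $a=1,2$. If $\mu_0=0$, then
$\mu_1=\mu_2=0$. The coefficient of $x'$ is then $-\mu_3x+\mu_4(1-x)$, so
$\mu_3=\mu_4=0$, and finally $\mu_5=0$. If $\mu_0\ne0$, the $\ell_a$ are
constant, which gives Eq.~(\ref{soft}). The $k_a$ are positive because
$G_a(0;\theta)$ has one sign on $\Theta$. $\square$

The minors thus detect everything except constant gains and clock
offsets. To reach those we must use the antenna patterns. We do so by
expressing $\Delta$ and $\alpha$ as rational functions of the moments.

Fix an event as in Lemma~\ref{lem:wr}, calibrated so that
Eq.~(\ref{soft}) holds. The correct calibration is the case $k_a=1$,
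$\delta_a=0$. Choose five Taylor orders at which the coefficients of
$W_1,\dots,W_5$ form an invertible matrix for this event. At these orders
$\sum_jm_jW_j=0$ is a linear system for $m_1,\dots,m_5$. Cramer's rule
gives rational functions $\hat\Delta_1(u)$ and $\hat\Delta_2(u)$ for the
first two unknowns.

Next form, at each order, the three-vector of Taylor coefficients of
$e^{-z\hat\Delta_a}U_a$, with $\hat\Delta_3=0$. For our event these
vectors span a plane with normal $(A_1/k_1,A_2/k_2,A_3)$. Choose two
orders that span it. The cross product of the two vectors, divided by its
third component, gives rational functions $\hat\alpha_1(u)$ and
$\hat\alpha_2(u)$.

These four functions are regular at the chosen event, where
\begin{equation}\label{recover}
\hat\Delta_a=\Delta_a+\delta_a,\qquad\hat\alpha_a=\alpha_a/k_a .
\end{equation}
The same functions return the true $\Delta$ and $\alpha$ for \emph{every}
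correctly calibrated signal at which their denominators are nonzero.

The delays and weights are not independent. The component of $\n$ in the
plane of the sites is linear in $\Delta$. The normal component $\lambda$
obeys $\lambda^2=1-q(\Delta)$, with $q$ a positive definite quadratic
form. Therefore
\begin{equation}\label{surface}
\alpha_a=B_a(\Delta)+\lambda\,Q_a(\Delta)
\end{equation}
with rational functions $B_a$ and $Q_a$. Define
\begin{equation}
Z_a(\Delta,\alpha)=
\begin{cases}
(\alpha_a-B_a)^2-(1-q)Q_a^2, & Q_a\not\equiv0,\\
\alpha_a-B_a, & Q_a\equiv0,
\end{cases}
\end{equation}
with denominators cleared. We obtain two further families of equations,
\begin{gather}
Z_a(\hat\Delta,\hat\alpha)=0,\label{idZ}\\
\hat\alpha_1e^{-z\hat\Delta_1}U_1+\hat\alpha_2e^{-z\hat\Delta_2}U_2+U_3=0,
\label{idN}
\end{gather}
the second being read order by order in $z$. Multiply each equation by a
power of the denominators of $\hat\Delta$ and $\hat\alpha$, high enough
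that the product is a polynomial that vanishes wherever a denominator
does. The products are null identities.

For a null identity $P$, let $\nabla P$ be its gradient with respect to
the output signal $s$, at calibration $\theta_0$. It is a triple of
polynomials in $t$ on $[0,T]$. The next lemma says that, to first order,
eliminating the direction costs no more than fitting it.

\begin{lemma}\label{lem:tangent}
For a generic waveform and almost every direction, the following holds.
If $v$ is supported in $[0,T]$ and $\langle\nabla P,v\rangle=0$ for all
null identities $P$, then $\NN(v)=\epsilon_{\delta\n}$ for some
$\delta\n$.
\end{lemma}

\emph{Proof.} For almost every direction, $A_1A_2A_3$, $\lambda$ and
$\partial Z_a/\partial\alpha_a$ are nonzero. Let $\delta\hat\Delta$ and
$\delta\hat\alpha$ be the derivatives of the rational functions along
$v$. Since $\lambda\ne0$, there is a unique $\delta\n$ with
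$\delta\Delta=\delta\hat\Delta$. The derivative of Eq.~(\ref{idZ}) along
$v$ vanishes, so $\delta\hat\alpha$ equals the change $\delta\alpha$
produced by the same $\delta\n$. Now differentiate Eq.~(\ref{idN}) along
$v$, multiply by $A_3e^{-z\tau_3}$, and use $\sum_aA_aX_a=0$. This gives
$\NN(v)+\epsilon_{\delta\n}=0$ to all orders in $z$, and hence for all
$z$ by analytic continuation. Reversing the sign of $\delta\n$ completes
the proof. $\square$

\subsubsection{Uniqueness of the calibration}

We now show that no relative calibration error can be disguised as a
rearrangement of the sources on the sky. We treat finite errors first.

\begin{lemma}\label{lem:global}
If $P(u(\theta))=0$ with probability one for every null identity $P$,
then $\theta=\theta_0$.
\end{lemma}

\emph{Proof.} The null identities have a countable basis, so almost every
event satisfies them all. The $6\times6$ minors vanish, so
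Lemma~\ref{lem:wr} gives Eq.~(\ref{soft}). Equations~(\ref{recover}) and
(\ref{idZ}) then give
\begin{equation}
Z_a(\Delta+\delta,\ \alpha/k)=0,
\end{equation}
where $\alpha/k$ has components $\alpha_a/k_a$. This holds on a set of
directions of positive measure, and hence identically in the field
$\R(\Delta)[\lambda]$ of rational functions on the sphere.

Suppose $Q_a\not\equiv0$. Then $1-q(\Delta+\delta)$ is a square in this
field. An element of $\R(\Delta)$ that is a square there has the form
$g^2$ or $(1-q)g^2$ with $g\in\R(\Delta)$. Both $1-q(\Delta+\delta)$ and
$1-q(\Delta)$ are irreducible polynomials, so they must be proportional.
This forces $\delta=0$. Then $\alpha_a/k_a=B_a\pm\lambda Q_a$, and
comparison with Eq.~(\ref{surface}) gives $k_a=1$, since $k_a>0$.

Suppose instead $Q_a\equiv0$. Then $B_a(\Delta+\delta)=B_a(\Delta)/k_a$.
If $\delta=0$, then $k_a=1$. If $\delta\ne0$, restrict $B_a$ to a general
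line parallel to $\delta$. Its finitely many complex zeros and poles are
invariant under a shift, so there are none. Hence $B_a$ is constant along
such lines, and again $k_a=1$.

A nonzero $\delta$ would therefore make both $\alpha_1$ and $\alpha_2$
constant along one direction in the $\Delta$ plane. This is impossible,
because by Eq.~(\ref{rank}) the map $\n\mapsto\alpha$ has rank two near
$\n_*$. So $R_1=R_2=R_3$, and (C) gives $\theta=\theta_0$. $\square$

For infinitesimal errors we can do without genericity.

\begin{lemma}\label{lem:local}
The matrix $\I$ is positive definite. Of the genericity assumption, this
requires only that Eq.~(\ref{indep}) hold with positive probability.
\end{lemma}

\emph{Proof.} Suppose $e^T\I e=0$. Then there is a waveform obeying
Eq.~(\ref{indep}) for which
\begin{equation}\label{absorb}
\epsilon_e=\epsilon_{\delta\n}\quad\text{for some }\delta\n
\end{equation}
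on a set of orientations of positive measure. Let $\epsilon^{(1)}$ and
$\epsilon^{(2)}$ be the signals $\epsilon_{\delta\n}$ for $\delta\n$
along the two axes of the wave frame. Form the Gram determinant of
$\epsilon_e,\epsilon^{(1)},\epsilon^{(2)}$ over a short real interval
about $z=0$. It is analytic on the connected group of orientations and
vanishes on a set of positive measure. So it vanishes everywhere.

Let $\mathcal H$ be the real span of $H_+$ and $H_\times$. At $\n_*$ we
have $\epsilon_{\delta\n}=\delta A_1X_1+\delta A_2X_2$, so
$\epsilon^{(1)}$ and $\epsilon^{(2)}$ are a basis of $\mathcal H$ by
Eq.~(\ref{rank}). In every direction,
\begin{equation}
\epsilon_e=(c_1-c_3)A_1X_1+(c_2-c_3)A_2X_2 .
\end{equation}
Approach $\n_*$ along a curve with $A_1=\zeta+O(\zeta^2)$ and
$A_2=O(\zeta^2)$. Divide the Gram determinant by $\zeta^2$ and let
$\zeta\to0$. This shows that $(c_1-c_3)X_1\in\mathcal H$.

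As the polarization angle varies, $X_1$ spans $\mathcal H$. So
$(c_1-c_3)H=MH$ for a constant real $2\times2$ matrix $M$. The value of
$c_1-c_3$ is then an eigenvalue of $M$ wherever $H\ne0$, and so it is
constant. It is real because $c_a$ is real for real $z$. The same
argument applies to $c_2-c_3$. In particular $\epsilon_e\in\mathcal H$
for every orientation.

Finally, choose an orientation satisfying Eq.~(\ref{absorb}) with
$\lambda A_1A_2A_3\ne0$. By Eq.~(\ref{indep}), the term proportional to
$z$ in $\epsilon_{\delta\n}$ must vanish, so
$\sum_aA_a\delta\tau_aF_a=0$. The only linear relations among the $F_a$
are multiples of $\sum_aA_aF_a=0$, so the $\delta\tau_a$ are equal. Since
$\lambda\neq0$, this means $\delta\n=0$, and thus $\epsilon_e=0$. Then
$\sum_aA_a(c_a-c_3)F_a=0$, which gives $c_1=c_2=c_3$. By (C), $e=0$.
$\square$

The proof shows why clock offsets can be measured. Near a blind direction
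the antenna pattern alone fixes the position of the source, and the
arrival times are then free to test the clocks.

\subsubsection{Accumulating events}

We now prove parts (a) and (b). Consider random triples of functions on
$[0,T]$, with inner product $\E\langle\cdot,\cdot\rangle$. Let
$\mathcal M$ be the closure of the space of gradients $\nabla P$ of null
identities. Split $b_e=b_e^\parallel+b_e^\perp$, with
$b_e^\parallel\in\mathcal M$ and $b_e^\perp$ orthogonal to $\mathcal M$.
All these quantities are functions of the signal $s$, since $b_e$ has
transforms $c_aS_a$.

If $Y$ is any polynomial in the moments, then $YP$ is a null identity,
and $\nabla(YP)=Y\nabla P$ on signals. Therefore
\begin{equation}
\E\big[Y\,\langle\nabla P,b_e^\perp\rangle\big]=0 .
\end{equation}
The moments are bounded and determine $s$, so polynomials in them are
dense among square-integrable functions of $s$. It follows that
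$\langle\nabla P,b_e^\perp\rangle=0$ almost surely, simultaneously for a
countable basis of identities.

Lemma~\ref{lem:tangent} now gives $\NN(b_e^\perp)=\epsilon_{\delta\n}$
for almost every event. Hence
$\NN(b_e^\parallel)=\epsilon_e-\epsilon_{\delta\n}$, and Eq.~(\ref{cs})
yields
\begin{equation}\label{key}
e^TJe:=\E\|b_e^\parallel\|^2\ \ge\ e^T\I e .
\end{equation}
So $J\ge\I>0$, by Lemma~\ref{lem:local}.

Write $b_i$ for $b_e$ with $e$ the $i$th coordinate vector. Choose null
identities $P_1,\dots,P_p$ with $\nabla P_i$ as close to $b_i^\parallel$
in mean square as we please. By Eq.~(\ref{unbiased}), at $\theta_0$,
\begin{equation}\label{slope}
\frac{\partial}{\partial\theta_j}\E\,\Phi_{P_i}
=-\E\langle\nabla P_i,b_j\rangle
=-\E\langle\nabla P_i,b_j^\parallel\rangle .
\end{equation}
This matrix is as close to $-J$ as we please, and so can be taken to be
invertible. The $p$ means therefore vanish together only at $\theta_0$,
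within some open ball about it.

For each $\theta$ outside this ball, Lemma~\ref{lem:global} gives an
identity $P$ with $\E\,P(u(\theta))^2>0$. The inequality persists near
$\theta$, and $P^2$ is itself a null identity. By compactness, finitely
many such squares exclude the rest of $\Theta$. Take $K$ and $D$ large
enough to include them and $P_1,\dots,P_p$. Then $\E\,\Phi(\theta)$
vanishes only at $\theta_0$, and its derivative $\Lambda$ there has rank
$p$. By Eq.~(\ref{unbiased}), none of these choices involves $\sigma$.

We can now apply the standard theorem on the generalized method of
moments (Ref.~\cite{Hansen}; Theorems 2.6 and 3.4 of Ref.~\cite{Newey}).
It assumes independent, identically distributed data and a compact
parameter set. The mean of $\Phi$ must have a unique, interior zero, with
a derivative $\Lambda$ of full column rank. The function $\Phi$ must be
continuously differentiable in $\theta$, with it and its derivative
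dominated by a square-integrable variable. Its covariance $\Omega$ at the
zero must be invertible. The conclusion is that
$\sqrt N(\hat\theta-\theta_0)$ is asymptotically Gaussian with zero mean
and covariance
\begin{equation}\label{Sigma}
\Sigma=(\Lambda^T\Omega^{-1}\Lambda)^{-1}.
\end{equation}
Here domination holds because $\Phi$ is a polynomial, with smooth
coefficients, in bounded moments plus Gaussian noise. The matrix $\Omega$
is invertible because the components of $\Phi$ are linearly independent
polynomials of a vector with a positive density. This proves (a).

For (b), expand Eq.~(\ref{wick}) about the signal, at which $P_i=0$:
\begin{equation}
\Phi_{P_i}(\theta_0)=\sigma\langle\nabla P_i,\xi\rangle+O(\sigma^2)
\end{equation}
in mean square. The covariance of these $p$ statistics, divided by
$\sigma^2$, tends to $\E\langle\nabla P_i,\nabla P_j\rangle$ as
$\sigma\to0$. This too is as close to $J$ as we please. For these
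statistics alone, Eqs.~(\ref{slope}) and (\ref{Sigma}) therefore give
$\Sigma\le(1+\beta)\sigma^2J^{-1}$ at small $\sigma$. Adding optimally
weighted statistics cannot increase $\Sigma$, and $J^{-1}\le\I^{-1}$.
This proves (b).

\subsubsection{Comparison with the likelihood}

To prove (c) we exhibit a family of models that is hard for every
estimator. Put $e=\I^{-1}w$, and fix an event with $A_3\ne0$. Smooth
waveform changes $\delta h$ of compact support produce output changes
that are dense in the kernel of $\NN$. Indeed, a vector orthogonal to all
of them is orthogonal, at almost every frequency, to the plane spanned by
$(G_ae^{z\tau_a}F_a^+)_a$ and $(G_ae^{z\tau_a}F_a^\times)_a$, and that
plane is the kernel at that frequency. Moving the source by $\delta\n$
changes $\NN$ by $-\epsilon_{\delta\n}$. By the equality case of
Eq.~(\ref{cs}), the minimum in Eq.~(\ref{fisher}) is thus the infimum of
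$\|b_e+v\|^2$ over output changes $v$ made by varying the waveform and
direction.

By dominated convergence, we can assign each event a variation from a
finite list so that
\begin{equation}
\E\|b_e+v\|^2\le e^T\I e/(1-\beta).
\end{equation}
Extend the segments to contain these finitely many variations. Now move
$\theta$ along $e$, while moving each event at its assigned rate. If the
initial waveform and orientation of each event were revealed, this would
be a Gaussian shift model with Fisher information
$\E\|b_e+v\|^2/\sigma^2$. Concealing them can only reduce the
information.

In a family that is differentiable in quadratic mean, a regular estimator
of a quantity has asymptotic variance at least the squared derivative of
that quantity divided by the Fisher information (Theorem 8.8 of
Ref.~\cite{vdV}). Here this bound is at least
\begin{equation}
(1-\beta)\sigma^2\frac{(w\cdot e)^2}{e^T\I e}
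=(1-\beta)\sigma^2w^T\I^{-1}w .
\end{equation}
This completes the proof of the theorem. $\square$

\section{Application of the null identities}

\subsection{Globally distributed networks of detectors}

Condition (N) is easy to check. Take Hanford, Livingston and Virgo as
detectors 1, 2 and 3, with the arm directions tabulated in
Ref.~\cite{Anderson}. Let $\n_*$ bisect the Virgo arms, and take the
other bisector and the Virgo vertical as polarization axes. Then
$F_1\simeq(0.77,0.60)$ and $F_2\simeq(-0.59,-0.54)$, so
$A_3\simeq-0.06\ne0$. In a larger network the theorem applies to every
triple that satisfies (N). Triples that share a detector can be chained
to give the relative calibration of the whole network.

Schutz \& Sathyaprakash estimated that $(5/s\delta)^2$ events of SNR $s$
would reveal a fractional error $\delta$ at five standard deviations. For
a small error $e$, the corresponding number here is
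$25/(e^T\Sigma^{-1}e)$. For loud events it can be brought down to
$25\sigma^2/(e^T\I e)$, to within any chosen factor greater than one.
This has the same scaling, but it includes the full cost of not knowing
the waveforms and directions. Part (a) shows that the $N^{-1/2}$ law
holds for weak events too.

Detection correlates the selected events with their noise, which (P)
forbids. The correlation can be removed by randomized data splitting
\cite{Rasines}. Draw artificial white noise $\xi'$, search the stream
$o+\kappa\sigma\xi'$, and calibrate with $o-\sigma\xi'/\kappa$. The two
streams have independent noise, so selection changes only the unknown
population. The price is a factor $1+\kappa^{-2}$ in noise power for the
calibration and $1+\kappa^2$ for the search. False alarms cause no bias,
since an empty segment satisfies every null identity.

\subsection{Sky-independent null stream}

The triangular ET has the linear null identity $U_1+U_2+U_3=0$, which is
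the one used by Wong et al.\ \cite{Wong}. Equations~(\ref{wr}),
(\ref{idZ}) and (\ref{idN}) take its place when the sites are separated.
So a closed geometry is not necessary for calibration without waveforms
or sky positions.

The triangle does keep real advantages. A linear identity survives the
superposition of signals, whereas our segments may contain signals from
only one direction. It also holds for non-tensor polarizations, whereas
we assume the two tensor modes. And it is far simpler to evaluate.

\section{Discussion and future prospects}

\subsection{Higher-accuracy calibration}

Within our data model, neither waveform modelling, nor errors of sky
localization, nor ignorance of the population limits the accuracy of
relative calibration. If hardware supplies the response of one detector
across the band, the signals transfer it to the others. They do so
without assuming the waveforms that tests of general relativity set out
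to examine. The common response must still come from hardware or from
knowledge of the sources. Correct templates or a known population add
information and can beat the bound in part (c), at the risk of bias if
they are wrong.

\subsection{Prospects for implementation}

The theorem establishes what is possible in principle, and several things
separate it from a pipeline. We have no numerical bounds on $K$ and $D$,
or on the number of events at which the Gaussian limit becomes accurate.
Polynomials of high degree amplify noise, so at moderate SNR the
covariance $\Sigma$ may be far above $\sigma^2\I^{-1}$. We have shown
that generic waveforms are typical, but have not verified genericity for
any particular binary waveform family. The absence of bias,
Eq.~(\ref{unbiased}), does not depend on it, and the positivity of $\I$
needs only Eq.~(\ref{indep}). Finally, we have assumed known Gaussian
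noise, responses of finite length, and signals wholly contained in their
segments. Departures from these assumptions will set the practical floor.

The natural next step is to look for identities of low degree that
capture most of $\I$ for short binary black hole signals. Such a search
could safely be guided by templates and simulated populations. They would
affect only which identities are used, and every identity remains exactly
unbiased whatever the sources turn out to be.

\end{document}
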